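\documentclass{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rk}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\sH}{\mathscr{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rk}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}\ }

\title[Sharp comparison of instability stratifications]{Sharp comparison of the instability stratifications of the stack of Higgs bundles on a curve}
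\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the instability stratifications of the stack of $L$-twisted Higgs bundles on a smooth projective curve, in every rank and genus and for every line bundle $L$ of positive degree. We prove that a Harder--Narasimhan (HN) type of vector bundles underlies a semistable Higgs bundle if and only if its consecutive slopes differ by at most $\deg L$. We determine the least HN type on each stratum of the bundle HN stratification and of Hamilton's refinement of it, and the greatest bundle type on each HN stratum. For any two types we decide whether the corresponding strata meet, once $\deg L$ exceeds an explicit bound. Finally we find the exact range of degrees in which Hamilton's presentations by quotient stacks hold.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The stack of Higgs bundles and its strata}

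Let $\Sigma$ be a smooth connected complex projective curve of genus $g$, and let $L$ be a line bundle on $\Sigma$ of degree $\ell\geq 1$. A Higgs bundle is a vector bundle $E$ with a map $\phi:E\to E\otimes L$. We write $\sH$ for the stack of Higgs bundles of rank $r$ and degree $d$.

In \cite{Ham} Hamilton studies three stratifications of $\sH$. The \emph{Harder--Narasimhan (HN) strata} $\sH^{\mu}$ are indexed by the HN type $\mu$ of $(E,\phi)$. The \emph{bundle HN (bHN) strata} $\sH_\tau$ are indexed by the HN type $\tau$ of $E$. The \emph{refined bHN strata} $\sH_{\tau,\delta}\subseteq\sH_\tau$ also record the largest amount $\delta$ by which $\phi$ lowers slopes in the HN filtration of $E$. If $\lambda_1>\dots>\lambda_s$ are the distinct slopes of $\tau$, then $\delta$ belongs to
\[
D(\tau)=\{\lambda_j-\lambda_i \mid j\leq i\}.
\]
We call the numbers $\lambda_i-\lambda_{i+1}$ the \emph{gaps} of $\tau$.

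Hamilton's comparison theorem \cite[Thm B]{Ham} states that each HN stratum meets finitely many bHN strata and conversely, and gives finer information in ranks two and three. This paper is about which strata actually meet, in arbitrary rank.

\subsection*{Strata meeting the semistable locus}

Our main result answers this question completely for the semistable stratum.

\begin{mainthm}[Strata containing a semistable Higgs bundle]\label{thmA}
Let $\tau$ be the HN type of a vector bundle on $\Sigma$, and let $\delta\in D(\tau)$.
\begin{enumerate}[(i)]
\item The stratum $\sH_\tau$ contains a semistable Higgs bundle if and only if every gap of $\tau$ is at most $\ell$. If this holds and $\tau$ is non-trivial, then $\sH_\tau$ contains a stable Higgs bundle whose Higgs field is nilpotent of generic rank $r-1$.
\item The stratum $\sH_{\tau,\delta}$ contains a semistable Higgs bundle if and only if $\delta\leq\ell$ and every gap of $\tau$ is at most $\delta$.
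\end{enumerate}
\end{mainthm}

For $g\geq2$ and $L=K_\Sigma$, part (i) lists the non-empty Shatz strata of Hitchin's moduli space in every rank and degree: they are those with all gaps at most $2g-2$.

The necessity of the gap condition is well known; see \cite[\S 3]{Nit} for bounds of this kind and \cite[\S 4]{GZ} for rank three. Its sufficiency was known on $\mathbb{P}^1$. There it is due to Rayan \cite[Thm 6.1]{Ray13} for $\ell=2$; for general $\ell$ see Larson and Vemulapalli \cite{LV} and Rayan \cite[Prop 2.1]{Ray26}. We know of no earlier proof for arbitrary types in positive genus. Two difficulties appear there. The HN factors of $E$ need not be sums of line bundles, and Riemann--Roch no longer provides maps between consecutive factors when a gap exceeds $\ell+1-g$. The bundle must therefore be constructed together with its Higgs field.

\subsection*{Comparison in arbitrary rank}

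Write $P_\tau$ for the polygon of a type $\tau$. For $\delta\geq0$ let $\tau^{(\delta)}$ be the type whose polygon joins the endpoints of $P_\tau$ through those vertices at which the gap is greater than $\delta$.

For integers $n\geq1$ and $e$, let $\gamma_1\leq\dots\leq\gamma_n\leq\gamma_1+1$ be the integers with sum $e+\ell n(n+1)/2$, and set
\[
\omega(n,e)=(\gamma_1-\ell,\ \gamma_2-2\ell,\ \dots,\ \gamma_n-n\ell).
\]
This integer vector has sum $e$, and its consecutive differences equal $\ell$, except for at most one which equals $\ell-1$. Let $\mu$ be a type whose factors have ranks and degrees $(r_1,d_1),\dots,(r_p,d_p)$. We define $\mu^\sharp$ by listing all entries of $\omega(r_1,d_1),\dots,\omega(r_p,d_p)$ in non-increasing order.

\begin{mainthm}[Extremal types on each stratum]\label{thmB}
Let $\tau$ be the HN type of a vector bundle on $\Sigma$, let $\delta\in D(\tau)$, and let $\mu$ be any type.
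\begin{enumerate}[(i)]
\item The stratum $\sH_{\tau,\delta}$ is non-empty if and only if $\delta\leq\ell$. In that case $\tau^{(\delta)}$ is the least HN type occurring in it.
\item The least HN type occurring in $\sH_\tau$ is $\tau^{(\ell)}$, and the greatest is $\tau$. In particular $\sH_\tau$ meets the open substack $\sH^{\leq\mu}$ if and only if $\tau^{(\ell)}\leq\mu$.
\item The greatest bHN type occurring in $\sH^\mu$ is $\mu^\sharp$. If $g\geq1$, the least is $\mu$.
\end{enumerate}
\end{mainthm}

Here ``least'' and ``greatest'' mean that the type occurs and bounds all the others. Thus Theorem \ref{thmB} replaces the finiteness statement \cite[Thm B(i)]{Ham} by optimal bounds on the whole polygon. It also says how much the refined stratum forces the HN type to be unstable, which complements \cite[Thm B(iv)]{Ham}.

Not every pair of types within these bounds occurs (Example \ref{ex:hole}). To describe the obstruction, write $\tau=(\tau_1,\dots,\tau_r)$ and put
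\[
c_u=\fl{P_\tau(u)}-\fl{P_\tau(u-1)}\qquad(1\leq u\leq r).
\]
A \emph{colouring} is a map $\chi:\{1,\dots,r\}\to\{1,\dots,p\}$ which takes each value $k$ exactly $r_k$ times and is non-decreasing on each run of equal entries of $\tau$. Its \emph{degree vector} in $\ZZ^p$ has $k$-th entry $\sum_{\chi(u)=k}c_u$. A \emph{move} transfers one unit from entry $\chi(v)$ to entry $\chi(u)$, where $\chi(v)<\chi(u)$ and $\tau_v\leq\tau_u$. We call $\mu$ \emph{compatible} with $\tau$ if, for some colouring, finitely many moves turn the degree vector into $(d_1,\dots,d_p)$.

\begin{mainthm}[Intersection of two arbitrary strata]\label{thmC}
Let $\tau$ be the HN type of a vector bundle on $\Sigma$, let $\mu$ be any type, and put $\Delta=\max(P_\tau-P_\mu)$. If $\sH^\mu\cap\sH_\tau$ is non-empty, then $\mu$ is compatible with $\tau$. The converse holds whenever
\[
\ell>2g+\tau_1-\tau_r+2\Delta.
\]
\end{mainthm}

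\subsection*{Presentations by quotient stacks}

Let $m=d+r(1-g)$, and let $F$ be Nitsure's parameter space for Higgs bundles \cite{Nit}, with its action of $\GL(m)$. Let $F^{\leq\mu}$ and $F_{\leq\tau}$ be the preimages in $F$ of $\sH^{\leq\mu}$ and $\sH_{\leq\tau}$. The first assertion of \cite[Thm C]{Ham} is that these present $\sH^{\leq\mu}$ and $\sH_{\leq\tau}$ as quotient stacks when the degree is large enough. Theorem \ref{thmB} yields the exact range.

\begin{mainthm}[Exact range for the quotient presentations]\label{thmD}
Let $\mu$ and $\tau$ be as in Theorem \ref{thmB}.
\begin{enumerate}[(i)]
\item The map $[F^{\leq\mu}/\GL(m)]\to\sH^{\leq\mu}$ is an isomorphism if and only if
\[
\ce{\mu_{r-j+1}+\dots+\mu_r}>(2g-1)j+\ell\,\frac{j(j-1)}2\qquad\text{for } j=1,\dots,r.
\]
\item The map $[F_{\leq\tau}/\GL(m)]\to\sH_{\leq\tau}$ is an isomorphism if and only if $\tau_r>2g-1$.
\end{enumerate}
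\end{mainthm}

\subsection*{Links with past and future work}

The inequality $\tau\leq\mu^\sharp$ is an integral Higgs version of the theorem of Joshi and Pauly that the oper polygon bounds the HN polygons of semistable local systems \cite[Thm 5.3.1]{JP}. Higgs bundles with regular nilpotent Higgs field were studied in relation to the Shatz stratification by Gothen and Z\'u\~niga-Rojas \cite{GZnil}.

Our construction uses the classical fact that a non-split extension of stable bundles whose slopes are Farey neighbours is stable (cf.\ \cite{Ram}; we recall the proof). The new step is to realise all these extensions as modifications, at a single point, of direct sums drawn from one list of line bundles. This provides enough maps to form a single Jordan block, whose invariant subbundles can be listed. The necessity in Theorem \ref{thmC} uses the standard device of comparing two flags one rank two step at a time.

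We do not obtain the full list of pairs $(\mu,\tau)$ for every $L$. When $\mu$ is non-trivial and $\ell$ does not satisfy the bound of Theorem \ref{thmC}, we have necessary conditions and the extremal cases, but the general case remains open.

\subsection*{Structure of the paper}

Section \ref{sec:back} fixes notation. Section \ref{sec:chains} contains the main construction. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Section \ref{sec:comp}, and Theorem \ref{thmD} in Section \ref{sec:quot}.

\subsection*{Conventions}

We do not assume that $L$ has a non-zero section. Subbundles are saturated, so they are determined by their generic fibres. The denominator of a rational number $\nu$ in lowest terms is written $\den\nu$.

\section{Background}\label{sec:back}

In Section \ref{subsec:strata} we recall the three stratifications and the elementary constraints between them. Section \ref{subsec:farey} collects what we need about fractions.

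\subsection{Types and strata}\label{subsec:strata}

Given rational numbers $\tau_1\geq\dots\geq\tau_r$ with sum $d$, let $P_\tau$ be the concave function on $[0,r]$ which interpolates the values $P_\tau(k)=\tau_1+\dots+\tau_k$ linearly. We call $\tau$ a \emph{type} if the vertices of $P_\tau$ are lattice points, and \emph{trivial} if all its entries are equal. We write $\mu\leq\tau$ if $P_\mu\leq P_\tau$.

A \emph{bundle type} is the HN type of a vector bundle on $\Sigma$. For $g=0$ these are the integral types. For $g\geq1$ every type is a bundle type, as Lemma \ref{lem:W} shows again.

If $(E,\phi)$ has HN type $\mu$ and bHN type $\tau$, then $\deg S\leq P_\tau(\rank S)$ for every subsheaf $S\subseteq E$ \cite[Thm 2]{Sha}. Likewise $\deg S\leq P_\mu(\rank S)$ if $S$ is $\phi$-invariant. The first inequality gives $\mu\leq\tau$.

\begin{defn}[Depth of a Higgs field]
Let $0=E^0\subset\dots\subset E^s=E$ be the HN filtration of $E$, with slopes $\lambda_1>\dots>\lambda_s$. The \emph{depth} of $(E,\phi)$ is
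\[
\max\Bigl(\{0\}\cup\{\lambda_j-\lambda_i\mid \phi(E^j)\not\subseteq E^{i-1}\otimes L\}\Bigr).
\]
We write $\sH_{\tau,\delta}$ for the locus in $\sH_\tau$ where the depth is $\delta$.
\end{defn}

These are the refined strata of \cite[\S 3.3]{Ham}. There a stratum is labelled by the first class of pairs $[i,j]$ on which the components of $\phi$ do not all vanish. The label $[i,j]$ with $i>j$ corresponds to $\delta=\lambda_j-\lambda_i$, and $[0,0]$ to $\delta=0$.

\begin{lemma}[Necessary conditions]\label{lem:nec}
If $(E,\phi)\in\sH_{\tau,\delta}$ has HN type $\mu$, then $\delta\leq\ell$ and $\tau^{(\ell)}\leq\tau^{(\delta)}\leq\mu$.
\end{lemma}

\begin{proof}
Suppose that $\delta>0$ is attained at $(i,j)$. By maximality $\phi(E^j)\subseteq E^i\otimes L$ and $\phi(E^{j-1})\subseteq E^{i-1}\otimes L$. So $\phi$ induces a non-zero map of semistable bundles $E^j/E^{j-1}\to (E^i/E^{i-1})\otimes L$. Hence $\delta\leq\ell$, and consequently $\tau^{(\ell)}\leq\tau^{(\delta)}$.

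If $\lambda_i-\lambda_{i+1}>\delta$, then $E^i$ is $\phi$-invariant. Thus every vertex of $P_{\tau^{(\delta)}}$ lies on or below $P_\mu$, and concavity of $P_\mu$ gives $\tau^{(\delta)}\leq\mu$.
\end{proof}

\subsection{Farey parents}\label{subsec:farey}

Let $\nu=e/q$ be in lowest terms, with $q\geq2$. There are unique integers $q',e'$ with $0<q'<q$ and $eq'-e'q=1$. Put $q''=q-q'$ and $e''=e-e'$, so that $e''q'-e'q''=1$. The \emph{parents} of $\nu$ are
\[
\nu^-=e'/q'\ <\ \nu\ <\ \nu^+=e''/q''.
\]
For any fraction $a/b$ we have $b=q''(aq'-be')+q'(be''-aq'')$. It follows that
\begin{equation}\label{eq:farey}
\nu^-<\xi<\nu^+\text{ and }\xi\neq\nu\quad\Longrightarrow\quad\den\xi>\den\nu.
\end{equation}
In particular $\fl\nu\leq\nu^-$ and $\nu^+\leq\ce\nu$.

\begin{lemma}\label{lem:path}
Let $\nu\leq\nu'$ be rational, and let $q$ be the least denominator of a rational number in $[\nu,\nu']$. Let $\kappa$ and $\kappa'$ be the smallest and the largest such number with denominator $q$. Then $\kappa$ is reached from $\nu$ by iterating $\xi\mapsto\xi^+$ (possibly zero times), and $\kappa'$ is reached from $\nu'$ by iterating $\xi\mapsto\xi^-$. If $q\geq2$, then $\kappa=\kappa'$.
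\end{lemma}

\begin{proof}
If $\nu\leq\xi<\kappa$, then $\den\xi>q$, so $\xi<\xi^+\leq\kappa$ by \eqref{eq:farey}. Denominators decrease at each step, so the iteration reaches $\kappa$. The argument for $\kappa'$ is symmetric. If $q\geq2$ and $\kappa<\kappa'$, then \eqref{eq:farey} gives $\kappa<\kappa^+\leq\kappa'$, contradicting the minimality of $q$.
\end{proof}

\section{Chains of stable bundles}\label{sec:chains}

This section proves the following existence result. The bundles are built in Section \ref{subsec:W} and the Higgs field in Section \ref{subsec:field}. The slopes are not required to decrease; this freedom is needed for the refined strata.

\begin{prop}[Regular nilpotent Higgs fields on sums of stable bundles]\label{prop:chain}
Let $\alpha_1,\dots,\alpha_n$ be rational numbers, integral if $g=0$, with $\alpha_i-\alpha_{i+1}\leq\ell$ for all $i<n$. Put $\rho_i=\den\alpha_i$. Then there are stable bundles $E_i$ of rank $\rho_i$ and slope $\alpha_i$, and a Higgs field $\phi$ on $E=\bigoplus E_i$, such that:
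\begin{enumerate}[(a)]
\item the components $E_i\to E_{i+1}\otimes L$ of $\phi$ are non-zero, and any other non-zero component $E_i\to E_k\otimes L$ has $\alpha_k\geq\alpha_i$;
\item $\phi$ is nilpotent of generic rank $\rank E-1$;
\item every $\phi$-invariant subbundle is a direct sum of subbundles $S_i\subseteq E_i$ with
\[
\frac{\rank S_1}{\rho_1}\leq\frac{\rank S_2}{\rho_2}\leq\dots\leq\frac{\rank S_n}{\rho_n}.
\]
\end{enumerate}
\end{prop}

\subsection{Stable bundles as modifications at one point}\label{subsec:W}

Fix $x\in\Sigma$ and pairwise non-isomorphic line bundles $A_1,\dots,A_N$ of degree zero; thus $N=1$ if $g=0$. For an interval $I\subseteq\{1,\dots,N\}$ put $A_I=\bigoplus_{j\in I}A_j$.

\begin{lemma}\label{lem:W}
To every interval $I$ and rational number $\nu$ with $\den\nu=|I|$ one can attach a stable bundle $W(I,\nu)$ of slope $\nu$ with
\begin{equation}\label{eq:sandwich}
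A_I(\fl\nu x)\subseteq W(I,\nu)\subseteq A_I(\ce\nu x),
\end{equation}
in such a way that the following holds. Suppose that $\nu\notin\ZZ$, let $I'$ consist of the first $\den\nu^-$ elements of $I$, and let $I''=I\setminus I'$. Then the coordinate inclusion and projection give an exact sequence
\begin{equation}\label{eq:ses}
0\to W(I',\nu^-)\to W(I,\nu)\to W(I'',\nu^+)\to0.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|I|$, starting from $W(\{j\},\nu)=A_j(\nu x)$. Let $|I|\geq2$. After twisting by $\cO(-\fl\nu x)$ we may assume that $0<\nu<1$. Use the notation of Section \ref{subsec:farey}, and write $A'=A_{I'}$, $A''=A_{I''}$, $W'=W(I',\nu^-)$ and $W''=W(I'',\nu^+)$. Then
\[
A'\subseteq W'\subseteq A'(x),\qquad A''\subseteq W''\subseteq A''(x),
\]
and $W'$, $W''$ have ranks $q',q''$ and degrees $e',e''$. The torsion quotients below are all vector spaces supported at $x$.

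The space $H=\Hom(W''/A'',A'(x)/W')$ has dimension $e''(q'-e')$. For $h\in H$ set
\[
W_h=\{(w',w'')\in A'(x)\oplus W''\mid w'\bmod W'=h(w''\bmod A'')\}.
\]
This bundle lies between $A_I$ and $A_I(x)$, and it is an extension of $W''$ by $W'$.

We claim that some $W_h$ is non-split. Let $T$ be the space of maps $\sigma:W''\to A'(x)$ with $\sigma(A'')\subseteq W'$. There is a natural linear map $T\to H$. A splitting of $W_h$ has the form $w\mapsto(\sigma(w),w)$, where $\sigma\in T$ maps to $h$. Any $\sigma\in T$ sends $W''(-x)$ into $A'$, and so induces a map
\[
A''/W''(-x)\to W'/A'.
\]
If this map vanishes, then $\sigma(A'')\subseteq A'$. In that case $\sigma=0$, because $\Hom(A'',A')=0$. Therefore
\[
\dim T\leq(q''-e'')e'=e''(q'-e')-1<\dim H,
\]
which proves the claim. Let $W(I,\nu)$ be a non-split $W_h$.

Suppose that this bundle is not stable. Its rank and degree are coprime, so it has a stable subbundle $G$ of smaller rank and of slope $\xi>\nu$. Since $\Hom(G,W')=0$, the map $G\to W''$ is non-zero, and so $\xi\leq\nu^+$. As $\den\xi<\den\nu$, \eqref{eq:farey} forces $\xi=\nu^+$. Then $G\to W''$ is an isomorphism and splits the extension, a contradiction.
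\end{proof}

\begin{rk}[Standard bundles]\label{rk:standard}
We call the tensor product of some $W(I,\nu)$ with a line bundle \emph{standard}. Standard bundles exist for every rational slope if $g\geq1$, and for every integral slope if $g=0$.

A standard bundle of slope $\alpha$ has a complete flag whose term of rank $k$ has degree $\fl{k\alpha}$. This follows by induction from \eqref{eq:ses}, because the triangle with vertices $(0,0)$, $(q',e')$, $(q,e)$ has area $1/2$ and hence contains no other lattice point. In particular a standard bundle has a quotient line bundle of degree $\ce\alpha$. The bundles $E_i$ constructed below are standard.
\end{rk}

\subsection{The Higgs field}\label{subsec:field}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
Put $\nu_i=\alpha_i+i\ell$. Then $\nu_1\leq\dots\leq\nu_n$ and $\den\nu_i=\rho_i$.

\step{Step 1: a diagram of boxes}
Let $q_i$ be the least denominator of a rational number in $[\nu_i,\nu_{i+1}]$, so that $1\leq q_i\leq\min(\rho_i,\rho_{i+1})$. Define intervals of integers $I_i=[a_i,b_i]$ by
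\[
a_1=1,\qquad b_i=a_i+\rho_i-1,\qquad a_{i+1}=b_i-q_i+1.
\]
Then $a_i\leq a_{i+1}\leq b_i\leq b_{i+1}$ and $|I_i\cap I_{i+1}|=q_i$. Put $N=b_n$. We call a pair $(i,j)$ with $j\in I_i$ a box, lying in row $i$ and column $j$.

The rows meeting column $j$ form an interval $[t_j,u_j]$. Here $t_j$ is the least $i$ with $b_i\geq j$, and $u_j$ is the greatest $i$ with $a_i\leq j$. Let $j<N$ and $u=u_j$. Either $u=n$ or $j<a_{u+1}\leq b_u$, and in both cases $b_u\geq j+1$. Hence
\[
k_j:=u_j-t_{j+1}+1\geq1.
\]
Every row $i\in[t_{j+1},u_j]$ meets both columns $j$ and $j+1$. So $\rho_i\geq2$ for these rows, and $q_i\geq2$ for $t_{j+1}\leq i<u_j$. It follows that
\begin{equation}\label{eq:noint}
[\nu_{t_{j+1}},\nu_{u_j}]\text{ contains no integer.}
\end{equation}

\step{Step 2: the bundles}
If $g=0$, then $N=1$; take any point $x$ and $A_1=\cO$. If $g\geq1$, choose $x$ so that $M=\cO(\ell x)\otimes L^{-1}$ has infinite order. This is possible because the map $\Sigma\to\operatorname{Pic}^0(\Sigma)$, $x\mapsto M$, has finite fibres and there are only countably many torsion points. Put $A_1=\cO$ and $A_{j+1}=A_j\otimes M^{k_j}$. These line bundles have degree zero and are pairwise non-isomorphic. Moreover
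\begin{equation}\label{eq:step}
A_j(x)\subseteq A_j(k_j\ell x)\cong A_{j+1}\otimes L^{k_j}.
\end{equation}
Using Lemma \ref{lem:W}, set $W_i=W(I_i,\nu_i)$ and $E_i=W_i\otimes L^{-i}$. Then $E_i$ is stable of rank $\rho_i$ and slope $\alpha_i$. The generic fibre of $E$ is a direct sum of lines, one for each box.

\step{Step 3: maps down the columns}
Let $i<n$ and $J=I_i\cap I_{i+1}$, and apply Lemma \ref{lem:path} to $[\nu_i,\nu_{i+1}]$. Repeated use of \eqref{eq:ses} gives coordinate maps
\[
W_i\twoheadrightarrow W(J,\kappa)\subseteq W(J,\kappa')\hookrightarrow W_{i+1}.
\]
The middle inclusion is an equality if $q_i\geq2$, and has the form $A_j(\kappa x)\subseteq A_j(\kappa'x)$ if $q_i=1$. Twisting by $L^{-i}$ gives a map $f_i:E_i\to E_{i+1}\otimes L$. Generically it sends the line $(i,j)$ isomorphically onto the line $(i+1,j)$ if the latter is a box, and to zero otherwise.

\step{Step 4: maps between the columns}
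Let $j<N$, and write $u=u_j$ and $t=t_{j+1}$. By \eqref{eq:noint} there is an integer $e$ with $e<\nu_t\leq\nu_u<e+1$. By \eqref{eq:sandwich} and \eqref{eq:step} we can form the composition
\[
W_u\to A_j((e+1)x)\hookrightarrow A_{j+1}(ex)\otimes L^{k_j}\hookrightarrow W_t\otimes L^{k_j},
\]
in which the outer maps are the coordinate projection and inclusion. Since $k_j-u=1-t$, twisting by $L^{-u}$ gives a map $\psi_j:E_u\to E_t\otimes L$. Generically it sends the last line of column $j$ isomorphically onto the first line of column $j+1$, and kills the other lines.

\step{Step 5: verification}
Put $\phi=\sum f_i+\sum\psi_j$. In the notation of Step 4, either $t=u$ or
\[
\alpha_t-\alpha_u=(u-t)\ell-(\nu_u-\nu_t)>0.
\]
This proves (a).

Order the boxes by columns, and within each column by rows. Generically $\phi$ maps each line isomorphically onto the next and kills the last one. It is therefore a single Jordan block, which proves (b).

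The invariant subspaces of a Jordan block are the kernels of its powers. So a non-zero invariant subbundle $S$ is generically spanned by the boxes from some $(i_0,j_0)$ onwards, and in particular $S=\bigoplus S_i$ with $S_i\subseteq E_i$. Put $\theta_i(c)=|I_i\cap[c,\infty)|/|I_i|$ for $c\in\ZZ$. Then
\[
\frac{\rank S_i}{\rho_i}=\begin{cases}\theta_i(j_0+1)&\text{if } i<i_0,\\ \theta_i(j_0)&\text{if } i\geq i_0.\end{cases}
\]
As $\theta_i(c)$ is non-increasing in $c$, it remains to show that $\theta_i(c)\leq\theta_{i+1}(c)$. This is clear if $\theta_i(c)=0$ or $\theta_{i+1}(c)=1$. Otherwise $a_i\leq a_{i+1}<c\leq b_i\leq b_{i+1}$. Then $I_{i+1}$ has at least as many elements $\geq c$ as $I_i$, and at most as many elements $<c$. This proves (c).
\end{proof}

\begin{example}
Let $g\geq1$, $\ell=1$ and $(\alpha_1,\alpha_2,\alpha_3)=(\frac12,-\frac12,-1)$. Then $(\nu_1,\nu_2,\nu_3)=(\frac32,\frac32,2)$, so $I_1=I_2=\{1,2\}$ and $I_3=\{2\}$. The Higgs field runs through the boxes in the order
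\[
(1,1)\to(2,1)\to(1,2)\to(2,2)\to(3,2).
\]
The second arrow is $\psi_1$, which goes back from $E_2$ to $E_1$.
\end{example}

\section{Comparison of the stratifications}\label{sec:comp}

We treat the semistable stratum in Section \ref{subsec:A}, the extremal types in Section \ref{subsec:B}, and arbitrary pairs of strata in Section \ref{subsec:C}.

\subsection{The semistable stratum}\label{subsec:A}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $\sH_{\tau,\delta}$ contains a semistable Higgs bundle, then by Lemma \ref{lem:nec} we have $\delta\leq\ell$ and $\tau^{(\delta)}$ is trivial. This gives the necessity in both parts. If $\tau$ is trivial, a direct sum of standard bundles of slope $d/r$ with zero Higgs field gives the sufficiency.

Now let $\tau$ be non-trivial, let $\delta=\lambda_j-\lambda_i\leq\ell$, and assume that every gap is at most $\delta$. A slope $\lambda$ occurs in $\tau$ a number of times divisible by $\den\lambda$. Form a list containing one copy of $\lambda$ for every $\den\lambda$ occurrences. Call an entry \emph{inner} if it lies strictly between $\lambda_i$ and $\lambda_j$. Order the list as $\alpha_1,\dots,\alpha_n$ by taking
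\begin{enumerate}[(1)]
\item the inner entries which are at least $d/r$;
\item then the entries which are not inner, in non-increasing order;
\item then the inner entries which are less than $d/r$.
\end{enumerate}
The difference $\alpha_k-\alpha_{k+1}$ is less than $\delta$ within the first and third groups, and negative between groups. Within the second group it is zero, a gap, or $\lambda_j-\lambda_i$, and the last value occurs. So the largest difference is exactly $\delta$, and Proposition \ref{prop:chain} gives a Higgs bundle $(E,\phi)$. The terms of the HN filtration of $E$ are the sums of the $E_k$ with slope at least a given value. Hence $E$ has type $\tau$, and by (a) the depth is $\delta$.

Put $B_k=\sum_{h\leq k}\rho_h(\alpha_h-d/r)$. We have $B_0=B_n=0$, and the entries $\geq d/r$ precede all the others. Thus $B_k\geq0$ for all $k$. Let $S=\bigoplus S_k$ be an invariant subbundle, and put $\theta_k=\rank S_k/\rho_k$. Stability of the $E_k$, summation by parts and (c) give
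\begin{equation}\label{eq:abel}
\deg S-\frac dr\rank S\ \leq\ \sum_{k=1}^n\theta_k\rho_k\Bigl(\alpha_k-\frac dr\Bigr)\ =\ \sum_{k=1}^{n-1}(\theta_k-\theta_{k+1})B_k\ \leq\ 0.
\end{equation}
So $(E,\phi)$ is semistable, which proves (ii).

For (i), take $\lambda_j,\lambda_i$ to be consecutive slopes with the largest gap. There are then no inner entries, so the list is non-increasing and non-constant, and $B_k>0$ for $0<k<n$. Let $0\neq S\neq E$. If the $\theta_k$ are not all equal, the last inequality of \eqref{eq:abel} is strict. If they are all equal, each $S_k$ is a proper non-zero subbundle of $E_k$, and the first inequality is strict. Thus $(E,\phi)$ is stable, and (b) completes the proof.
\end{proof}

\subsection{Extremal types}\label{subsec:B}

Before proving Theorem \ref{thmB} we note a consequence, which extends the rank two statement of \cite[Thm B(ii)]{Ham} to all ranks.

\begin{cor}[When the two types must agree]
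For a bundle type $\tau$ we have $\sH_\tau\subseteq\sH^\tau$ if and only if every gap of $\tau$ exceeds $\ell$. We have $\sH^\mu\subseteq\sH_\mu$ if and only if, for every $k$, either $r_k=1$, or $\ell=1$, $r_k=2$ and $d_k$ is even.
\end{cor}

\begin{proof}
By Theorem \ref{thmB} the two inclusions are equivalent to $\tau^{(\ell)}=\tau$ and $\mu^\sharp=\mu$ respectively. Comparing sums of squares shows that $\mu^\sharp=\mu$ exactly when every $\omega(r_k,d_k)$ is constant. This happens in the listed cases only.
\end{proof}

The proof of the theorem needs one numerical lemma.

\begin{lemma}\label{lem:omega}
If a type $\tau$ of rank $n$ and degree $e$ has all gaps at most $\ell$, then $\tau\leq\omega(n,e)$.
\end{lemma}

\begin{proof}
Write $\omega=\omega(n,e)$. By concavity of $P_\omega$ it suffices to compare the polygons at an interior vertex $k$ of $P_\tau$. Put
\[
y_h=\tau_h+h\ell-\gamma_1,\qquad \varepsilon_h=\omega_h+h\ell-\gamma_1\in\{0,1\}.
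\]
The sequence $(y_h)$ is non-decreasing and has the same sum as $(\varepsilon_h)$.

Suppose that $P_\tau(k)>P_\omega(k)$. Both numbers are integers, so
\[
y_1+\dots+y_k\geq1\qquad\text{and}\qquad y_{k+1}+\dots+y_n\leq n-k-1.
\]
The second inequality gives $y_k\leq y_{k+1}<1$. If $\tau_k$ is an integer, then $y_k\leq0$, contradicting the first inequality. Otherwise the edge ending at $k$ has horizontal length at least two, so $y_{k-1}=y_k-\ell<0$. Then $y_1+\dots+y_k<y_k<1$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(i) By Lemma \ref{lem:nec} it suffices, given $\delta\leq\ell$, to find a point of $\sH_{\tau,\delta}$ of HN type $\tau^{(\delta)}$. Cut $\tau$ at every gap greater than $\delta$. The pieces are bundle types with all gaps at most $\delta$. Two slopes with difference $\delta$ lie in the same piece, and for one such piece Theorem \ref{thmA}(ii) gives a semistable Higgs bundle of depth $\delta$. For each remaining piece it gives one whose depth is the largest gap of that piece, or zero if the piece is trivial. The direct sum of these Higgs bundles has bHN type $\tau$, depth $\delta$ and HN type $\tau^{(\delta)}$.

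(ii) Every HN type occurring in $\sH_\tau$ lies between $\tau^{(\ell)}$ and $\tau$. The upper bound is attained when $\phi=0$. The lower bound is attained by (i), applied to the largest $\delta\in D(\tau)$ with $\delta\leq\ell$.

(iii) Let $(E,\phi)$ have HN type $\mu$, with HN factors $G_1,\dots,G_p$. By Theorem \ref{thmA}(i) and Lemma \ref{lem:omega}, the bundle underlying $G_k$ has type at most $\omega(r_k,d_k)$. A subbundle $S\subseteq E$ induces subsheaves $S_k\subseteq G_k$, and
\[
\deg S=\sum_k\deg S_k\leq\sum_kP_{\omega(r_k,d_k)}(\rank S_k)\leq P_{\mu^\sharp}(\rank S).
\]
So $E$ has type at most $\mu^\sharp$. Each $\omega(r_k,d_k)$ is an integral type with gaps at most $\ell$, so it underlies a semistable Higgs bundle by Theorem \ref{thmA}. The direct sum of these has HN type $\mu$ and bHN type $\mu^\sharp$. Finally, the bHN type is always at least $\mu$, and for $g\geq1$ equality is attained when $\phi=0$.
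\end{proof}

\begin{rk}[Comparison with the bounds of Nitsure and Hamilton]
For a Higgs bundle in $\sH^\mu\cap\sH_\tau$, Hamilton proves $\tau_1\leq\mu_1+\ell\max_kr_k$ \cite[\S 4.1]{Ham}. For trivial $\mu$, Nitsure proves $\tau_1\leq d/r+\ell(r-1)^2/r$ \cite[Prop 3.2]{Nit}. By Theorem \ref{thmB}(iii), the largest value of $\tau_1$ on $\sH^\mu$ is exactly
\[
\max_k\Bigl\lfloor\frac{d_k}{r_k}+\frac{\ell(r_k-1)}2\Bigr\rfloor.
\]
\end{rk}

\subsection{Arbitrary pairs of strata}\label{subsec:C}

We first show that the bounds of Theorem \ref{thmB} do not suffice for two strata to meet.

\begin{example}\label{ex:hole}
Let $\ell=5$, $\tau=(2,-1,-1)$ and $\mu=(1,-\frac12,-\frac12)$. Then $\tau^{(\ell)}$ is trivial and $\mu^\sharp=(2,1,-3)$, so $\tau^{(\ell)}\leq\mu\leq\tau\leq\mu^\sharp$. But a line subbundle of a bundle of type $\tau$ has degree $2$ or degree at most $-1$. Hence $\sH^\mu\cap\sH_\tau$ is empty.
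\end{example}

\begin{proof}[Proof of Theorem \ref{thmC}]
We show that $\mu$ is compatible with $\tau$ exactly when some bundle $E$ of type $\tau$ has a filtration by subbundles
\begin{equation}\label{eq:filt}
0=G^0\subset\dots\subset G^p=E,\qquad G_k:=G^k/G^{k-1}\text{ of rank }r_k\text{ and degree }d_k.
\end{equation}
This gives the first assertion. We then show that, for $\ell$ as in the theorem, any such filtration is the HN filtration for some Higgs field.

\step{Step 1: a filtration gives compatibility}
Choose a basis $e_1,\dots,e_r$ of the generic fibre of $E$ adapted both to \eqref{eq:filt} and to the HN filtration of $E$. Let $\chi(u)$ be the least $k$ such that $e_u$ lies generically in $G^k$. Number the basis so that the terms of the HN filtration of $E$ are spanned by initial segments, and so that $\chi$ is non-decreasing on each run of equal entries of $\tau$. Then $\chi$ is a colouring.

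Any ordering of the basis defines a complete flag of subbundles of $E$. It thereby assigns a degree to each $e_u$, namely that of the corresponding graded line bundle. For the ordering $e_1,\dots,e_r$, the term of rank $u$ has degree at most $\fl{P_\tau(u)}$, with equality at the vertices of $P_\tau$. So the assigned degrees arise from $(c_1,\dots,c_r)$ by transferring non-negative amounts from $u$ to $u+1$, for indices with $\tau_u=\tau_{u+1}$. On the totals for each colour, such a transfer either has no effect or is a sequence of moves.

Now sort the basis by colour. At each step exchange two adjacent vectors $e_u,e_v$, with $e_u$ first and $\chi(u)>\chi(v)$. These two have not been exchanged before, so $u<v$ and $\tau_v\leq\tau_u$. The flag changes only inside a subquotient of rank two. There the new line subbundle maps non-trivially to the old quotient line bundle. So the degree of $e_v$ falls by a non-negative integer, and that of $e_u$ rises by the same amount. This is again a sequence of moves. The final flag refines \eqref{eq:filt}, so the total for colour $k$ ends as $d_k$.

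\step{Step 2: compatibility gives a filtration}
Let $\chi$ be a colouring, and let $E$ be a direct sum of standard bundles with HN type $\tau$, ordered by non-increasing slope. Choose a basis $e_1,\dots,e_r$ of its generic fibre by concatenating bases adapted to the flags of Remark \ref{rk:standard}. Let $G^k$ be the subbundle spanned by the $e_u$ with $\chi(u)\leq k$. It is a direct sum of terms of these flags, so the degrees of the $G_k$ form the degree vector of $\chi$.

We realise one move, given by indices $v,u$, by changing $E$ inside its generic fibre. Choose a point $y$ at which $e_1,\dots,e_r$ is a local frame of $E$, and a local parameter $z$ at $y$. For $t\in\CC$ let $E(t)$ agree with $E$ away from $y$, and have at $y$ the frame in which $e_v$ is replaced by $e_v+tz^{-1}e_u$.

Since $\tau_v\leq\tau_u$, this unipotent change of frame preserves the generic fibres of the terms of the HN filtration of $E$. The corresponding graded pieces of $E(t)$ form families of vector bundles over the $t$-line, and they are semistable at $t=0$. Semistability is open. So for general $t$ the bundle $E(t)$ has type $\tau$, and its HN filtration is spanned by the same initial segments.

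Let $t\neq0$, and consider the subbundle spanned by a subset of the basis. Its degree in $E(t)$ is one less than in $E$ if the subset contains $e_v$ but not $e_u$, and is unchanged otherwise. Thus $\deg G^k$ falls by one exactly for $\chi(v)\leq k<\chi(u)$, which is the effect of the move. Repeating the construction realises any sequence of moves.

\step{Step 3: the Higgs field}
Let $E$ have type $\tau$ and a filtration \eqref{eq:filt}. Put $R_k=\rank G^k$, so that $\deg G^k\geq P_\tau(R_k)-\Delta$. A subbundle of $G_k$ of rank $a$ has degree at most
\[
P_\tau(R_{k-1}+a)-\deg G^{k-1}\leq a\tau_1+\Delta.
\]
A quotient bundle of $G_k$ of rank $a$ has degree at least
\[
\deg G^k-P_\tau(R_k-a)\geq a\tau_r-\Delta.
\]
So the HN slopes of every $G_k$ lie in $[\tau_r-\Delta,\tau_1+\Delta]$.

Fix $y\in\Sigma$ with local parameter $z$. The assumption on $\ell$ now gives
\[
\Hom\bigl(G_{k'}\otimes L(-2y),\,G_k\otimes K_\Sigma\bigr)=0\qquad\text{for all }k,k'.
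\]
Let $\mathcal P$ be the bundle of endomorphisms of $E$ preserving \eqref{eq:filt}. It is filtered by bundles $G_k^\vee\otimes G_{k'}$, so $H^1(\mathcal P\otimes L(-2y))=0$ by Serre duality. We can therefore prescribe a section $\phi$ of $\mathcal P\otimes L$ modulo $z^2$.

Trivialise $L$ near $y$, and choose $\phi$ so that its block on each $G_k$ is congruent modulo $z^2$ to the companion matrix of $Y^{r_k}-z$. The characteristic polynomial of this block is Eisenstein at $y$, hence irreducible over $\CC(\Sigma)$. So $G_k$ has no proper non-zero invariant subbundle, and is a stable Higgs bundle. The slopes $d_k/r_k$ decrease strictly, so $(E,\phi)$ has HN type $\mu$.
\end{proof}

\section{Presentations by quotient stacks}\label{sec:quot}

In this section we deduce Theorem \ref{thmD}. The scheme $F$ parametrises Higgs bundles $(E,\phi)$ with a surjection $\cO^{\oplus m}\to E$ which is an isomorphism on global sections (see \cite[\S 3]{Nit} and \cite[\S 5.1]{Ham}). Since $m=\chi(E)$, the quotient $[F/\GL(m)]$ is the open substack $\mathscr U\subseteq\sH$ on which $E$ is globally generated and $H^1(E)=0$. If $m\leq0$ we take both to be empty.

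These two conditions together say that $H^1(E(-y))=0$ for all $y\in\Sigma$. By Serre duality,
\begin{equation}\label{eq:U}
(E,\phi)\in\mathscr U\iff\Hom(E,K_\Sigma(y))=0\text{ for all }y\in\Sigma.
\end{equation}
We must decide when $\sH^{\leq\mu}$ and $\sH_{\leq\tau}$ are contained in $\mathscr U$.

\begin{proof}[Proof of Theorem \ref{thmD}]
We use two observations. First, \eqref{eq:U} holds if all HN slopes of $E$ exceed $2g-1$.

Second, suppose that $E$ has a standard summand of slope at most $2g-1$. By Remark \ref{rk:standard}, $E$ has a quotient line bundle of degree at most $2g-1$. Tensoring with a line bundle of degree zero changes neither type, and a suitable choice turns this quotient into $K_\Sigma(ay)$ with $a\leq1$. The resulting Higgs bundle is not in $\mathscr U$.

Part (ii) follows. Indeed, $\tau'\leq\tau$ implies $\tau'_r\geq\tau_r$, and $\sH_\tau$ contains a direct sum of standard bundles.

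For (i), put $e_j=\ce{d-P_\mu(r-j)}$, the left-hand side of the $j$-th inequality. Suppose that all the inequalities hold, and let $(E,\phi)\in\sH^{\leq\mu}$ have bHN type $\tau$. Let the last factor of $\tau^{(\ell)}$ have rank $j$ and degree $e$. Since $\tau^{(\ell)}\leq\mu$, we have $e\geq e_j$. Among the last $j$ entries of $\tau$, consecutive ones differ by at most $\ell$. Hence
\[
j\tau_r+\ell\,\frac{j(j-1)}2\ \geq\ e\ \geq\ e_j\ >\ (2g-1)j+\ell\,\frac{j(j-1)}2.
\]
So $\tau_r>2g-1$ and $(E,\phi)\in\mathscr U$.

Conversely, suppose that the $j$-th inequality fails. If $e_j/j\geq d/r$, then the $r$-th inequality fails too. We may therefore assume that $j=r$ or $e_j/j<d/r$. Let $\mu'$ be the trivial type in the first case, and the type with factors $(r-j,d-e_j)$ and $(j,e_j)$ in the second. Then $\mu'\leq\mu$.

The proof of Theorem \ref{thmB}(iii) gives a point of $\sH^{\mu'}$ whose underlying bundle is a direct sum of standard bundles and has type $(\mu')^\sharp$. One of its slopes is the last entry of $\omega(j,e_j)$, namely
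\[
\Bigl\lceil\frac{e_j}j-\frac{\ell(j-1)}2\Bigr\rceil\leq2g-1.
\]
By the second observation, $\sH^{\leq\mu}$ is not contained in $\mathscr U$.
\end{proof}

\begin{rk}[The semistable stratum]
For trivial $\mu$ the condition in Theorem \ref{thmD}(i) reduces to
\[
\frac dr>2g-1+\frac{\ell(r-1)}2.
\]
This inequality is necessary for every $\mu$, because $\sH^{\leq\mu}$ contains the semistable stratum. The explicit bound in \cite[\S 5.3]{Ham} does not involve $\ell$ when all factors of $\mu$ have rank one, and so has to be enlarged in that case. The isomorphisms in \cite[Thm C]{Ham} are asserted only for large degree and are not affected.
\end{rk}

\begin{thebibliography}{10}

\bibitem{GZ}
{\sc Gothen, P.~B., and Z\'u\~niga-Rojas, R.~A.}
Stratifications on the moduli space of Higgs bundles.
{\em Portugaliae Mathematica 74} (2017), 127--148.

\bibitem{GZnil}
{\sc Gothen, P.~B., and Z\'u\~niga-Rojas, R.~A.}
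Stratifications on the nilpotent cone of the moduli space of Hitchin pairs.
arXiv:2006.08837.

\bibitem{Ham}
{\sc Hamilton, E.}
Three instability stratifications of the stack of Higgs bundles on a smooth projective curve.
arXiv:1911.13194.

\bibitem{JP}
{\sc Joshi, K., and Pauly, C.}
Hitchin--Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves.
arXiv:0912.3602.

\bibitem{LV}
{\sc Larson, H., and Vemulapalli, S.}
Brill--Noether theory of smooth curves in the plane and on Hirzebruch surfaces.
Preprint, 2024.

\bibitem{Nit}
{\sc Nitsure, N.}
Moduli space of semistable pairs on a curve.
{\em Proceedings of the London Mathematical Society (3) 62} (1991), 275--300.

\bibitem{Ram}
{\sc Ramanan, S.}
The moduli spaces of vector bundles over an algebraic curve.
{\em Mathematische Annalen 200} (1973), 69--84.

\bibitem{Ray13}
{\sc Rayan, S.}
Co-Higgs bundles on $\mathbb P^1$.
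{\em New York Journal of Mathematics 19} (2013), 925--945.

\bibitem{Ray26}
{\sc Rayan, S.}
The Hitchin fibration for twisted Higgs bundles over the projective line.
arXiv:2612.14024.

\bibitem{Sha}
{\sc Shatz, S.}
The decomposition and specialization of algebraic families of vector bundles.
{\em Compositio Mathematica 35} (1977), 163--187.

\end{thebibliography}

\end{document}
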